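\documentclass[amssymb,amsmath,aps,twocolumn,pra]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{braket}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{result}{Result}
\newcommand{\sn}[1]{\|#1\|_{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The Schr\"odinger equation as the exact Newtonian equation of motion of masses and positive springs: closed, open and driven systems at minimal cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schr\"odinger equation was recently obtained from a chain of masses and springs through a formal non-relativistic limit.
We show that on a lattice no limit is needed.
The dynamics generated by any Hamiltonian with $s$ components per cell, including non-Hermitian and time-dependent ones, is reproduced exactly, up to a known scalar factor, by $2s+1$ equal masses per cell joined by positive springs and dashpots.
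No negative, gyroscopic or non-reciprocal force is used.
For static Hamiltonians the probability density is the kinetic energy density at every instant.
Neither the number of masses nor the range of the springs can be reduced in general.
For a free particle with nearest-neighbour hopping in dimension $d$, an exact model with on-site readout exists if and only if the lattice parameter is at least $[d(2d-1)]^{1/4}$ reduced Compton wavelengths.
In continuous space the same networks have an error $O(tc^{-2R})$ for any prescribed $R$, whereas no lattice with one mass per cell improves on the order $c^{-2}$.
\end{abstract}

\maketitle

\section{Introduction}

The Schr\"odinger equation is complex and of first order in time, while Newton's equation is real and of second order.
Giner~\cite{Giner} recently connected the two through the linearised Frenkel-Kontorova chain.
The continuous limit of this chain is the Klein-Gordon equation.
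The envelope of its oscillations at $\omega_0=mc^2/\hbar$ obeys the Schr\"odinger equation once $c\to\infty$ and the fast terms are averaged out.
In the same limit, mechanical averages become expectation values and friction becomes an imaginary potential.
The derivation is formal and treats a spinless particle in a static potential.
Rigorous studies of related Klein-Gordon limits give errors of order $c^{-2}$~\cite{BLZ24,BLZ26}.

Two earlier lines of work go further in different directions.
The first is exact, but does not restrict the forces.
Following Dirac and Strocchi~\cite{Dirac,Strocchi}, Briggs and Eisfeld~\cite{BE12} used the square of a real Hamiltonian as a stiffness matrix.
Skinner~\cite{Skinner} extended this to complex Hamiltonians and to relaxation, and found it necessary to use negative couplings for closed systems and antisymmetric couplings for open ones.
For driven systems, the exact equation of Ref.~\cite{BE13} contains a term which is not a spring force, and ordinary oscillators are recovered in a weak-coupling approximation.

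The second line uses only positive elements, with several nodes per site to encode signs and phases~\cite{AGJ,Ningyuan}.
Albert, Glazman and Jiang~\cite{AGJ} obtain any complex hopping with three nodes per site, and unitary hoppings of dimension $s>2$ with at most $s^2$ nodes.
They leave open the minimal number, which for their permutation wirings is a problem of group theory.
Particular non-Hermitian models also have passive reciprocal realizations~\cite{Hofmann,Fung}.
In such circuits the Hamiltonian plays the role of the stiffness or admittance matrix.
Its eigenvectors are reproduced, but its time evolution is in general only approximated.
Related questions are the design of dispersion curves by distant springs~\cite{Kazemi,Positive} and the opposite mapping, from oscillators to quantum dynamics~\cite{Babbush,Schade}.

Our aim is to obtain the exact time evolution with positive elements only, and to find what this costs. We prove that:
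i) $2s+1$ masses per cell suffice for any lattice Hamiltonian, including open and driven ones, and $s+1$ suffice for a static real symmetric one;
ii) for static Hamiltonians, expectation values are mechanical averages without any time averaging;
iii) the order $c^{-2}$ is the best possible with one mass per cell, but a second mass gives every order;
iv) the number of masses and the range of the springs are optimal, and the lattice parameter has a sharp threshold at the Compton scale.

Several ingredients are borrowed.
Squaring the Hamiltonian is taken from Refs.~\cite{BE12,Skinner}.
Encoding a sign in a pair of nodes is standard~\cite{Gremban,JGL,Babbush}.
Making a matrix positive with extra coordinates and a constant matrix goes back at least to Turakainen~\cite{Turakainen}.
Factorizing a damped equation into first-order ones is the subject of Ref.~\cite{KL}.
To our knowledge, the exact positive networks for general open and driven systems, the count $2s+1$ for $s>1$, and the statements iii) and iv) are new.

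As in Ref.~\cite{Giner}, \textit{classical} refers to point masses obeying Newton's law, each with one transverse coordinate.
We make no claim about measurement or about the interpretation of quantum mechanics.

Section~\ref{sec:model} introduces the networks.
Section~\ref{sec:closed} treats closed systems, Sec.~\ref{sec:obs} their observables, and Sec.~\ref{sec:open} open and driven systems.
Section~\ref{sec:cont} returns to continuous space, and Sec.~\ref{sec:min} gives the lower bounds.
The standard theorems we use are stated in Appendix~\ref{app}, and Table~\ref{table} lists the constructions.

\begin{table*}[t]
\caption{\label{table}
Exact networks for a Hamiltonian of range $R$ with $s$ components per cell.
The displacements encode $e^{-i\omega_0t-\gamma_0t}\phi(t)$, where $\phi$ is the wave function.}
\begin{tabular}{l|c|c|c|c}
Hamiltonian & masses per cell & range of the springs & dashpots & $\gamma_0$\\
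\hline
real symmetric & $s+1$ & $2R$ & none & $0$\\
Hermitian & $2s+1$ & $2R$ & none & $0$\\
Hermitian plus absorbing potential & $2s+1$ & $2R$ & to the ground & $0$\\
arbitrary, static & $2s+1$ & $2R$ & between masses & $\ge0$\\
arbitrary, time-dependent & $2s+1$ & exponential decay & between masses & $\ge0$
\end{tabular}
\end{table*}

\section{Networks of positive springs as classical phonon models}\label{sec:model}

This section defines the mechanical systems, and then gives the rule which turns a symmetric matrix into a set of positive springs.

\subsection{The network and its readout}

We consider finitely many cells $n$, each containing $N_n$ masses.
Any two masses may be joined by a spring and a dashpot, and any mass may be joined to the ground in the same way.
All coefficients are non-negative. Newton's law for the displacements reads
\begin{equation}\label{eq:newton}
 M\ddot u+C\dot u+Ku=0 .
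\end{equation}
Here $M$ is diagonal and positive. Both $K$ and $C$ are \textit{spring matrices}: they are real and symmetric, with non-positive off-diagonal entries and non-negative row sums.
Conversely, any such $K$ defines a network, with a spring $-K_{ij}$ between $i$ and $j$ and a spring $\sum_jK_{ij}$ from $i$ to the ground.
Spring matrices are positive semidefinite.
The chain of Ref.~\cite{Giner} is the nearest-neighbour case with $N_n=1$.

The quantum system has amplitudes $\phi_n\in\mathbb C^s$ obeying
\begin{equation}\label{eq:schro}
 i\dot\phi=h\phi ,
\end{equation}
where $h$ is the Hamiltonian divided by $\hbar$.
It has range $R$ if its $s\times s$ blocks $h_{nn'}$ vanish for cells more than $R$ apart.
For $\omega_0>0$ and $\gamma_0\ge0$ we define the fast variable
\begin{equation}\label{eq:chi}
 \chi(t)=e^{-i\zeta t}\phi(t),\qquad \zeta=\omega_0-i\gamma_0 ,
\end{equation}
which satisfies
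\begin{equation}\label{eq:A}
 \dot\chi=A\chi,\qquad A=-i(\zeta+h).
\end{equation}
We say that the network \textit{carries} $h$ if there are fixed nonzero real-linear maps $W_n:\mathbb C^s\to\mathbb R^{N_n}$ such that
\begin{equation}\label{eq:carry}
 u_n(t)=W_n\chi_n(t)
\end{equation}
solves Eq.~\eqref{eq:newton} for every solution of Eq.~\eqref{eq:schro}, and different solutions give different motions.
This on-site readout generalizes the relation $u_n\propto\re\chi_n$ of Ref.~\cite{Giner}.

We identify $\mathbb C^s$ with $\mathbb R^{2s}$. Hermitian matrices then become real symmetric, and the operator norms $\|\cdot\|$ of their blocks are unchanged.
We also use the Schur norm
\begin{equation}
 \sn{B}=\max\Big(\max_n\sum_{n'}\|B_{nn'}\|,\ \max_{n'}\sum_{n}\|B_{nn'}\|\Big).
\end{equation}
It is submultiplicative, invariant under $B\to B^\dagger$, and bounds the operator norm.
For bounded couplings of finite range it does not grow with the size of the lattice.

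\subsection{One additional mass per cell}

Let $B$ be real symmetric with $p\times p$ blocks of arbitrary signs, and set $r_n=\sum_{n'\ne n}\|B_{nn'}\|$.
We assume that there are numbers $b_n$ with
\begin{equation}\label{eq:dom}
 b_n\ge p\big(\|B_{nn}-b_n\|+r_n\big).
\end{equation}
This holds with $b_n=b$ whenever $b\ge p\sn{B-b}$.

We place $p+1$ masses in each cell.
Let $\one=(1,\dots,1)^T\in\mathbb R^{p+1}$, and let the columns of the $(p+1)\times p$ matrix $V$ be an orthonormal basis of $\one^\perp$. Then
\begin{equation}
 V^TV=I,\quad V^T\one=0,\quad VV^T=I-\frac{\one\one^T}{p+1}.
\end{equation}
The rows of $V$ therefore have squared length $p/(p+1)$ and mutual scalar products $-1/(p+1)$.
By the Cauchy-Schwarz inequality, any $p\times p$ matrix $Z$ obeys
\begin{equation}\label{eq:entry}
 \big|(VZV^T)_{\alpha\beta}\big|\le\frac{p}{p+1}\|Z\| .
\end{equation}
We define a symmetric matrix $\cS(B)$ by
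\begin{equation}\label{eq:S}
 \begin{aligned}
 \cS(B)_{nn'}&=VB_{nn'}V^T-\frac{p\,\|B_{nn'}\|}{p+1}\one\one^T\quad(n\ne n'),\\
 \cS(B)_{nn}&=VB_{nn}V^T+\frac{p\,r_n}{p+1}\one\one^T .
 \end{aligned}
\end{equation}
Its entries between different cells are non-positive by Eq.~\eqref{eq:entry}.
For two masses $\alpha\ne\beta$ of the same cell, writing $B_{nn}=b_n+(B_{nn}-b_n)$ gives
\begin{equation}
 \cS(B)_{n\alpha,n\beta}\le\frac{-b_n+p\|B_{nn}-b_n\|+p\,r_n}{p+1}\le0 .
\end{equation}
Every row sums to $p\,r_n-p\sum_{n'\ne n}\|B_{nn'}\|=0$.
The diagonal entries are at most $\frac{p}{p+1}(b_n+b_n/p)=b_n$.
Letting $V$ act cell by cell and using $\one^TV=0$, we obtain the following statement.

\begin{result}\label{res:embed}
Under Eq.~\eqref{eq:dom}, $\cS(B)$ is a spring matrix with the same range as $B$ and with diagonal entries at most $b_n$. Moreover
\begin{equation}\label{eq:inter}
 \cS(B)\,V=V B .
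\end{equation}
\end{result}

The matrix $B$ thus acts on the internal vibrations of the cells.
The additional coordinate is the centre of mass of each cell, which decouples and forms an ordinary acoustic branch.

\section{The Schr\"odinger equation as an exact Newtonian equation of motion}\label{sec:closed}

We first take $h$ Hermitian and static, with $\gamma_0=0$. We write $g=\sn h$ and $\Omega=\omega_0+h$.

\subsection{The wave function as an optical phonon}

Differentiating Eq.~\eqref{eq:A} gives $\ddot\chi=-\Omega^2\chi$.
We have $\sn{\Omega^2-\omega_0^2}\le2\omega_0g+g^2$. If $\omega_0\ge(2p+1)g$, then
\begin{equation}\label{eq:ineq}
 \omega_0^2-p(2\omega_0g+g^2)=\omega_0(\omega_0-2pg)-pg^2\ge0 ,
\end{equation}
so that $B=\Omega^2$ fulfills Eq.~\eqref{eq:dom}. Also $\Omega\ge\omega_0-g>0$.
We take equal masses $m$, no dashpots, and
\begin{equation}\label{eq:K}
 K=m\,\cS(\Omega^2).
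\end{equation}
With $p=2s$ and $u=V\chi$, Eq.~\eqref{eq:inter} yields
$m\ddot u=-mV\Omega^2\chi=-Ku$, and the wave function is recovered from $\chi=V^Tu$.
When $h$ is real, $\re\chi$ obeys the second-order equation by itself.
We may then take $p=s$ and $u=V\re\chi$, and recover $\im\chi=\Omega^{-1}V^T\dot u$.

\begin{result}\label{res:closed}
If $\omega_0\ge(4s+1)\sn h$, a Hermitian $h$ of range $R$ is carried by $2s+1$ equal masses per cell and positive springs of range at most $2R$.
If $h$ is real, $s+1$ masses and $\omega_0\ge(2s+1)\sn h$ suffice.
The total stiffness attached to any mass is at most $m\omega_0^2$.
\end{result}

A spinless particle in a scalar potential thus uses two masses per site, and three in a magnetic field.
A lattice Pauli equation uses five, and a four-component lattice Dirac equation at most nine.
No mass is bound more stiffly than by the on-site spring of the Frenkel-Kontorova chain.

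An arbitrary initial condition also gives a Schr\"odinger wave.
Transposing Eq.~\eqref{eq:inter} shows that $y=V^Tu$ obeys $\ddot y=-\Omega^2y$ for every motion. Hence
\begin{equation}
 e^{i\omega_0t}\,(\Omega y+i\dot y)
\end{equation}
solves Eq.~\eqref{eq:schro}.
Up to normalization, this is the change of variable of Ref.~\cite{Giner} with $\omega_0y$ replaced by $\Omega y$.

\subsection{An explicit ladder}

On a ring of at least five sites with lattice parameter $a$, let
\begin{equation}\label{eq:tb}
 (h\phi)_n=J(2\phi_n-\phi_{n+1}-\phi_{n-1})+\frac{v_n}{\hbar}\phi_n ,
\end{equation}
where $J=\hbar/2ma^2$, and set $\Omega_n=\omega_0+2J+v_n/\hbar$.
Here $p=1$ and $V=(1,-1)^T/\sqrt2$.
Equation~\eqref{eq:S} describes a ladder with three kinds of springs:
\begin{equation}
 \begin{aligned}
 K^{\rm rail}_n&=mJ(\Omega_n+\Omega_{n+1}),\qquad K^{\rm cross}=mJ^2,\\
 K^{\rm rung}_n&=\frac m2\big[\Omega_n^2-J(\Omega_{n-1}+2\Omega_n+\Omega_{n+1})\big].
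 \end{aligned}
\end{equation}
The first joins $n$ to $n+1$ along each rail. The second joins $n$ on one rail to $n+2$ on the other. The third joins the two masses of cell $n$.
When the two rails move in opposite directions, Newton's law is exactly $\ddot y=-\Omega^2y$.

For $v_n=0$ we find $K^{\rm rung}=m(\omega_0^2-4J^2)/2$.
With $\omega_0=mc^2/\hbar$, this is non-negative precisely when $a\ge\lambda_c=\hbar/mc$.
Section~\ref{sec:compton} shows that no other network carries $h$ below this value.

\section{Observables as instantaneous classical averages}\label{sec:obs}

We now read the observables from the network with $2s+1$ masses per cell.
If $\chi$ solves Eq.~\eqref{eq:A}, so does $A^{-1}\chi$. We may therefore choose the motion
\begin{equation}\label{eq:vel}
 u=c\,VA^{-1}\chi,\qquad \dot u=c\,V\chi ,
\end{equation}
in which the velocities encode the wave function.
Since $V^TV=I$ and $V^TKV=mA^\dagger A$, the kinetic energy of cell $n$ and the total potential energy are
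\begin{equation}\label{eq:energy}
 T_n=\frac{mc^2}{2}|\chi_n|^2,\qquad
 \frac12u^TKu=\frac{mc^2}{2}\braket{\chi|\chi}.
\end{equation}
A Hermitian operator $O$ is a real symmetric matrix under our identification, so $\dot u^TVOV^T\dot u=c^2\braket{\chi|O|\chi}$.

\begin{result}\label{res:obs}
Along the motion of Eq.~\eqref{eq:vel}, the mechanical energy equals $mc^2\braket{\chi|\chi}$. At every instant,
\begin{equation}
 \frac{|\phi_n|^2}{\braket{\phi|\phi}}=\frac{T_n}{\sum_{n'}T_{n'}},\qquad
 \frac{\braket{\phi|O|\phi}}{\braket{\phi|\phi}}=\frac{\dot u^TVOV^T\dot u}{\dot u^T\dot u}.
\end{equation}
\end{result}

In particular, the mean position is the barycentre of the kinetic energy.
The terms oscillating at $2\omega_0$, which are averaged out in Ref.~\cite{Giner}, do not appear.

\section{Non-Hermitian and driven systems}\label{sec:open}

For a general $h$, the matrix $(\omega_0+h)^2$ is not Hermitian and cannot be a stiffness.
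We show here that a suitable division between damping and stiffness makes both of them Hermitian.

\subsection{Non-Hermitian Hamiltonians from reciprocal friction}

Let $h$ be any static matrix, and set $\Gamma=i(h-h^\dagger)/2$, so that $A+A^\dagger=-2(\gamma_0+\Gamma)$.
The identity $A^2-(A+A^\dagger)A+A^\dagger A=0$ shows that every solution of Eq.~\eqref{eq:A} obeys
\begin{equation}\label{eq:damped}
 \ddot\chi+2(\gamma_0+\Gamma)\dot\chi+A^\dagger A\,\chi=0 .
\end{equation}
Both coefficients are Hermitian.
With $g=\sn h$ we have $\sn{A^\dagger A-|\zeta|^2}\le2|\zeta|g+g^2$.
Since $|\zeta|\ge\omega_0$, Eq.~\eqref{eq:ineq} with $|\zeta|$ in place of $\omega_0$ shows that
\begin{equation}
 K=m\,\cS(A^\dagger A)
\end{equation}
is a spring matrix as soon as $\omega_0\ge(4s+1)g$.

For the dashpots we distinguish two cases.
i) If $\Gamma$ is an absorbing potential, $\Gamma_{nn'}=\gamma_n\delta_{nn'}$ with scalars $\gamma_n\ge0$, we take $\gamma_0=0$ and join each mass of cell $n$ to the ground by a dashpot $2m\gamma_n$.
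ii) Otherwise we take $\gamma_0\ge2s\sn\Gamma$ and $C=m\,\cS(2\gamma_0+2\Gamma)$, which is a spring matrix by Result~\ref{res:embed}.
In both cases $CV=2mV(\gamma_0+\Gamma)$.
Multiplying Eq.~\eqref{eq:damped} by $mV$ then gives Eq.~\eqref{eq:newton} for $u=V\chi$.

\begin{result}\label{res:open}
If $\omega_0\ge(4s+1)\sn h$ and $\gamma_0\ge2s\sn\Gamma$, any static $h$ of range $R$ is carried by $2s+1$ equal masses per cell, with positive springs and dashpots of range at most $2R$.
For an absorbing potential one may take $\gamma_0=0$.
\end{result}

The matrix $A$ is invertible because $|\zeta|>g$, so Result~\ref{res:obs} holds with the same derivation.
In case i), the power taken by the dashpots of cell $n$ is $2mc^2\gamma_n|\phi_n|^2$, which is exactly $mc^2$ times the local rate of loss of probability.
Case ii) includes gain and non-reciprocal hopping.
It also includes Lindblad equations, with the density matrix regarded as a vector on pairs of cells.
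Its price is the known attenuation $e^{-\gamma_0t}$, which cancels in normalized averages.

\subsection{Time-dependent Hamiltonians}

Let $h(t)$ be continuously differentiable, with $g=\sup_t\sn h$ and $g'=\sup_t\sn{\dot h}$ finite.
Now $\ddot\chi=(\dot A+A^2)\chi$.
For any matrix $X(t)$ we therefore have $\ddot\chi+\widehat C\dot\chi+\widehat K\chi=0$, where
\begin{equation}
 \widehat C=2(\gamma_0+\Gamma)+X,\qquad
 \widehat K=A^\dagger A-\dot A-XA .
\end{equation}
If $X$ is Hermitian, so is $\widehat C$.
The matrix $\widehat K$ is then Hermitian if and only if $A^\dagger X-XA=\dot A-\dot A^\dagger$, that is,
\begin{equation}
 2\omega_0X+h^\dagger X+Xh=-(\dot h+\dot h^\dagger).
\end{equation}
The map $\mathcal T(X)=h^\dagger X+Xh$ preserves Hermiticity and obeys $\sn{\mathcal T(X)}\le2g\sn X$.
For $\omega_0>g$, a Hermitian solution is thus
\begin{equation}\label{eq:X}
 X=\sum_{j\ge0}\frac{(-1)^{j+1}}{(2\omega_0)^{j+1}}\,\mathcal T^j(\dot h+\dot h^\dagger).
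\end{equation}
The $j$-th term has Schur norm at most $g'g^j/\omega_0^{j+1}$, so $\sn X\le g'/(\omega_0-g)$.
If $h$ has range $R$, this term has range at most $(j+1)R$.

We choose
\begin{equation}\label{eq:gamma0}
 \gamma_0=2s\sup_t\sn\Gamma+\frac{s\,g'}{\omega_0-g},
\end{equation}
so that $\widehat C$ fulfills Eq.~\eqref{eq:dom} with $b_n=2\gamma_0$ and $p=2s$. Next,
\begin{equation}
 \sn{\widehat K-|\zeta|^2}\le2|\zeta|g+g^2+g'+g'\frac{|\zeta|+g}{\omega_0-g}.
\end{equation}
As $\omega_0\to\infty$, $\gamma_0$ stays bounded and the right-hand side is $O(\omega_0)$.
It is thus eventually smaller than $|\zeta|^2/2s$.
We can then apply Result~\ref{res:embed} at each time, with the same constant $V$, and set $C=m\cS(\widehat C)$ and $K=m\cS(\widehat K)$.

\begin{result}\label{res:driven}
For $\omega_0$ above a threshold depending only on $s$, $g$ and $g'$, and $\gamma_0$ given by Eq.~\eqref{eq:gamma0}, $h(t)$ is carried by $2s+1$ equal masses per cell with time-dependent positive springs and dashpots.
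If $h$ has finite range, their coefficients decay exponentially with distance.
\end{result}

No adiabatic assumption is made. For Hermitian $h(t)$, the attenuation rate $\gamma_0$ is only $O(1/\omega_0)$.

\section{Continuous space and the non-relativistic limit}\label{sec:cont}

We now set $\omega_0=mc^2/\hbar$ and compare with the Schr\"odinger equation in continuous space, which is the setting of Ref.~\cite{Giner}.

\subsection{One mass per cell cannot improve on $c^{-2}$}

Consider any undamped Bravais lattice with one mass per cell.
The spacing is arbitrary, and so are the range and the (summable) strengths of the positive springs. Its frequencies obey
\begin{equation}
 \omega(k)^2=\omega(0)^2+\sum_r\kappa_r(1-\cos k\cdot r),\qquad\kappa_r\ge0 .
\end{equation}
Since $1-\cos2\theta\le4(1-\cos\theta)$, we have
\begin{equation}\label{eq:three}
 \omega(2k)^2+3\omega(0)^2\le4\omega(k)^2 .
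\end{equation}
Let $\varepsilon=\hbar k^2/2m\le\omega_0$.
A free particle requires $\omega(jk)=\omega_0+j^2\varepsilon$, and we call $\delta$ the largest deviation from this value for $j=0,1,2$.
If $\delta\le\omega_0$, Eq.~\eqref{eq:three} implies
\begin{equation}
 (\omega_0+4\varepsilon-\delta)^2+3(\omega_0-\delta)^2\le4(\omega_0+\varepsilon+\delta)^2 .
\end{equation}
This simplifies to $12\varepsilon^2\le16\delta(\omega_0+\varepsilon)$, or
\begin{equation}\label{eq:nogo}
 \delta\ge\frac{3\varepsilon^2}{4(\omega_0+\varepsilon)} .
\end{equation}
The same bound is trivially true when $\delta>\omega_0$.
At fixed $k$ it is of order $c^{-2}$.
However the lattice is tuned, one of the three plane waves is out of phase by $\pi$ after a time $O(c^2)$.

\subsection{Arbitrary order with the additional masses}

On a cubic torus of side $\ell$ in dimension $d$, consider
\begin{equation}\label{eq:H}
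 \hat H=\frac1{2m}\sum_{j=1}^d(-i\hbar\partial_j-\mathcal A_j)^2+v(x)-i\hbar\gamma(x).
\end{equation}
Here $\mathcal A_j$ is real, $v$ is a Hermitian $s\times s$ matrix, and $\gamma\ge0$.
These functions and the initial wave function are smooth, periodic and independent of $c$.
Let $\phi(x,t)$ solve $i\hbar\partial_t\phi=\hat H\phi$.

Fix $R\ge1$, and let $\eta_r$ be the central difference weights of Eq.~\eqref{eq:fd}.
With $\mathbf e_j$ the unit vectors, introduce
\begin{equation}
 f_{x,j}(\xi)=e^{-\frac i\hbar\int_0^\xi\mathcal A_j(x+\xi'\mathbf e_j)d\xi'}\phi(x+\xi\mathbf e_j),
\end{equation}
which satisfies $-\hbar^2f_{x,j}''(0)=(-i\hbar\partial_j-\mathcal A_j)^2\phi(x)$.
On the lattice of parameter $a$ we define
\begin{equation}
 \begin{aligned}
 (h\phi)(x)={}&-\frac{\hbar}{2ma^2}\sum_{j=1}^d\sum_{|r|\le R}\eta_rf_{x,j}(ra)\\
 &+\Big(\frac{v(x)}\hbar-i\gamma(x)\Big)\phi(x).
 \end{aligned}
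\end{equation}
The first term is Hermitian because $\eta_{-r}=\eta_r$, so $\Gamma$ is the absorbing potential $\gamma$.
Since $\sum_r|\eta_r|\le\pi^2$,
\begin{equation}
 \sn h\le\frac{d\pi^2}{2}\frac{\lambda_c^2}{a^2}\,\omega_0+\sup_x\Big(\frac{\|v\|}\hbar+\gamma\Big).
\end{equation}
Let $a_*=\pi\sqrt{d(4s+1)}\,\lambda_c$. For large $c$ we choose $a\in[a_*,2a_*]$ with $\ell/a$ an integer.
Then $\omega_0\ge(4s+1)\sn h$ for large $c$, and Result~\ref{res:open} applies with $\gamma_0=0$.
The envelope $\phi^a$ of the network solves $i\dot\phi^a=h\phi^a$ exactly.
We start it from the values of $\phi(x,0)$ on the lattice.

It remains to compare $\phi^a$ with $\phi$.
The propagator of $\hat H$ is an $L^2$ contraction which commutes with $\hat H$, so $\|\hat H^k\phi(t)\|_{L^2}\le\|\hat H^k\phi(0)\|_{L^2}$ for all $k$.
By Eq.~\eqref{eq:elliptic} and the Sobolev embedding, every spatial derivative of $\phi$ is bounded uniformly for $t\ge0$.
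The weights are exact up to degree $2R+1$.
Taylor's theorem applied to $f_{x,j}$ therefore bounds $h\phi-\hat H\phi/\hbar$ by a constant times $a^{2R}$, at every site and time.
Finally, $e^{-ith}$ is a contraction because $\gamma\ge0$.
Duhamel's formula and $a=O(1/c)$ give the following estimate.

\begin{result}\label{res:cont}
For each $R\ge1$ there is a constant $\Lambda$ such that, for all large $c$ and all $t\ge0$,
\begin{equation}
 \Big(a^d\sum_n|\phi^a_n(t)-\phi(na,t)|^2\Big)^{1/2}\le\Lambda\,t\,c^{-2R}.
\end{equation}
The network has $2s+1$ masses per cell. For $s=1$ and $\mathcal A=\gamma=0$, two masses suffice by Result~\ref{res:closed}.
\end{result}

The time of validity is thus $o(c^{2R})$, to be compared with the $O(c^2)$ allowed by Eq.~\eqref{eq:nogo}.

For a free particle one may also use springs of unbounded range, with $\eta_0=-\pi^2/3$ and $\eta_r=2(-1)^{r+1}/r^2$.
Then $\sum_r|\eta_r|=\pi^2$ and $\sum_r\eta_re^{ir\theta}=-\theta^2$ on $[-\pi,\pi]$.
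Every continuous wave function made of wave vectors $|k_j|<\pi/a$ is then reproduced without error at finite $c$.

\section{Minimal cost of an exact model}\label{sec:min}

We finally bound from below the number of masses, the range of the springs and the lattice parameter.
In this section $h$ is static and Hermitian, $\gamma_0=0$, and $\Omega=\omega_0+h>0$.

\subsection{The number of masses and the range}

Let $h$ be periodic on $\mathbb Z^d$, of finite range, with Bloch matrix $h(k)$.
Equation~\eqref{eq:S} is local and commutes with translations, so Result~\ref{res:closed} also applies here.
For the lower bound we assume nothing about the readout and only compare frequencies.
Let $q$ be the maximum over $k$ of the number of distinct eigenvalues of $\Omega(k)\oplus\Omega(-k)$.

\begin{result}\label{res:count}
Assume that the bands of $h$ are not all flat.
Consider an undamped network of finite range, with the same period and $N$ masses per cell.
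Suppose that for each $k$ its frequencies include the eigenvalues of $\Omega(k)$. Then
\begin{equation}
 N\ge q+1 .
\end{equation}
If $s=d=1$ and $h$ has range exactly $R$, the network has range at least $2R$.
\end{result}

The proof shows that the lowest band of the network cannot be a band of $\Omega$.
Let $L(k)$ be the Bloch matrix of $M^{-1}K$.
Its spectrum is real, and $L(-k)=\overline{L(k)}$.
The spectrum of $L(k)$ thus contains those of both $\Omega(k)^2$ and $\Omega(-k)^2$.

\textit{i) Reduction to a line.}
The count $q$ is reached on a nonempty open set of $k$.
The characteristic polynomial of $\Omega(k)$ differs from that of $\Omega(0)$ on an open dense set.
Some line $k=\theta\nu$ with $\nu\in\mathbb Z^d$ meets both sets.
On this line the bands are not all flat, and by analyticity of the eigenvalues the count is $q$ except at isolated $\theta$.
We write $L[z]$ and $\Omega[z]$ for the corresponding Laurent polynomials in $z=e^{i\theta}$.

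\textit{ii) The lowest band at imaginary wave number.}
For a large number $b$, the entries of $b-L[z]$ have non-negative coefficients.
Grouping the $N$ sublattices into connected classes makes this matrix block diagonal, and each block is irreducible for $z=e^\sigma$ with $\sigma$ real.
Let $\rho(\sigma)$ be the spectral radius of one block, and set $\lambda(\sigma)=b-\rho(\sigma)$.

By the Perron-Frobenius theorem, $\lambda(\sigma)$ is a simple eigenvalue of that block of $L[e^\sigma]$, hence real analytic in $\sigma$.
By Kingman's theorem it is concave.
It is even, because $L[1/z]=M^{-1}L[z]^TM$.
Finally $\lambda(0)\ge0$, because $K\ge0$.

Suppose that $\lambda$ is constant.
Since $b-L[z]$ is dominated entrywise by $b-L[|z|]$, the eigenvalues of the block are bounded on $\mathbb C\setminus\{0\}$.
The coefficients of its characteristic polynomial are then bounded Laurent polynomials, hence constants, and all its bands are flat.
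This cannot happen for every block, so we fix a block with $\lambda$ not constant.
Being even and concave, $\lambda$ tends to $-\infty$.
If $\lambda(0)>0$, it has a zero $\sigma_*>0$, and this zero is simple because $\lambda'(\sigma_*)\le-\lambda(0)/\sigma_*$.

\textit{iii) This band is not a band of $\Omega^2$.}
We claim that the analytic function
\begin{equation}
 F(\sigma)=\det\big(\lambda(\sigma)-\Omega[e^\sigma]^2\big)
\end{equation}
is not identically zero.
If $\lambda(0)=0$, then $F(0)\ne0$ because $\Omega[1]>0$.
If $\lambda(0)>0$, we split the characteristic polynomial into even and odd parts,
\begin{equation}\label{eq:PQ}
 \det(\omega-\Omega[e^\sigma])=P(\omega^2,\sigma)+\omega\,Q(\omega^2,\sigma).
\end{equation}
Then $F=(-1)^s(P^2-\lambda Q^2)$, where $P$ and $Q$ are evaluated at $(\lambda(\sigma),\sigma)$ and are analytic on the real line.
Unless they vanish identically, $P^2$ has even order at $\sigma_*$ and $\lambda Q^2$ has odd order.
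Hence $F\equiv0$ forces $P\equiv Q\equiv0$.
By Eq.~\eqref{eq:PQ}, $-\sqrt{\lambda(0)}$ would then be an eigenvalue of $\Omega[1]>0$, which is impossible.

\textit{iv) Counting.}
Near $\sigma=0$, $\lambda$ extends to an even holomorphic function which remains an eigenvalue of $L[e^\sigma]$.
The zeros of $F$ are isolated, so $F(\pm i\theta)\ne0$ for small $\theta\ne0$.
For such $\theta$, $\lambda(i\theta)$ is an eigenvalue of $L(\theta\nu)$ different from the $q$ eigenvalues supplied by $\Omega(\pm\theta\nu)^2$.
Hence $N\ge q+1$.

\textit{v) The range.}
For $s=d=1$, take $\nu=1$.
The Laurent polynomial $\det(\Omega[z]^2-L[z])$ vanishes on the unit circle, hence identically, so $|\Omega[z]|^2\le\|L[z]\|$.
As $z\to\infty$, the left-hand side grows like $|z|^{2R}$, and the right-hand side is $O(|z|^{R'})$ for a network of range $R'$.
Thus $R'\ge2R$, which completes the proof.

One has $q=2s$ for $h(k)=\operatorname{diag}(\epsilon_j+J\sin k_1)$ with distinct $\epsilon_j$ and $J\ne0$.
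This is the non-vanishing of a discriminant, so it holds for generic Hermitian $h$ of given range $R\ge1$.
Replacing the sine by a cosine shows likewise that $q=s$ for generic real $h$.
The counts $2s+1$ and $s+1$ are therefore the exact minima for generic periodic Hamiltonians, among networks of the same period.
This settles the number of nodes when arbitrary positive couplings are allowed. It does not address the group-theoretic problem of Ref.~\cite{AGJ}.

\subsection{The Compton threshold}\label{sec:compton}

We return to a finite lattice, with $s=1$ and $B=\Omega^2$.
The comparison matrix $B^\flat$, familiar from the theory of diagonal dominance~\cite{BP}, has diagonal entries $B_{nn}$ and off-diagonal entries $-|B_{nn'}|$.

\begin{result}\label{res:iff}
If a static network carries $h$, then $B^\flat$ is positive semidefinite, whatever the number and values of the masses, the range and the dashpots.
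Conversely, if $h$ is real and $B^\flat$ is positive semidefinite, two masses per cell suffice to carry $h$.
\end{result}

We begin with the necessity.
An eigenvector of $h$ gives a periodic motion.
Its energy cannot decrease, so $\dot u^TC\dot u=0$ and therefore $C\dot u=0$.
By linearity, the dashpots exert no force on any motion of the form \eqref{eq:carry}.

Write $W_n\chi_n=\re(w_n\chi_n)$ with $0\ne w_n\in\mathbb C^{N_n}$, and let $L=M^{-1}K$.
Applying Newton's law to the initial values $\chi$ and $i\chi$ gives
\begin{equation}\label{eq:Lw}
 L_{nn'}w_{n'}=B_{nn'}w_n .
\end{equation}
Let $\mu_n=\max_\alpha|w_{n\alpha}|>0$. We fix $n$ and an index $\alpha$ reaching this maximum.
For $n'\ne n$, set $\tau_{n'}=\sum_\beta|L_{n\alpha,n'\beta}|$.
Row $\alpha$ of Eq.~\eqref{eq:Lw} yields
\begin{equation}
 |B_{nn'}|\,\mu_n\le\tau_{n'}\mu_{n'} .
\end{equation}
For $n'=n$, we divide the same row by $w_{n\alpha}$ and take the real part.
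The off-diagonal entries of $L$ are non-positive, $\re(w_{n\beta}/w_{n\alpha})\le1$, and the row sums of $L$ are non-negative. Hence
\begin{equation}
 B_{nn}\ge\sum_\beta L_{n\alpha,n\beta}\ge\sum_{n'\ne n}\tau_{n'}
 \ge\sum_{n'\ne n}|B_{nn'}|\frac{\mu_n}{\mu_{n'}} .
\end{equation}
The positive vector $y_n=1/\mu_n$ thus satisfies $(B^\flat y)_n\ge0$ for all $n$.
Positivity of $B^\flat$ follows from the identity
\begin{equation}
 \begin{aligned}
 x^TB^\flat x={}&\sum_n\frac{(B^\flat y)_n}{y_n}x_n^2\\
 &+\sum_{n<n'}|B_{nn'}|\,y_ny_{n'}\Big(\frac{x_n}{y_n}-\frac{x_{n'}}{y_{n'}}\Big)^2 .
 \end{aligned}
\end{equation}

For the converse, the Perron-Frobenius theorem gives a positive lowest eigenvector in each irreducible block of $B^\flat$.
Together these form a positive vector $y$ with $(B^\flat y)_n\ge0$.
With $Y=\operatorname{diag}(y_n)$, the matrix $YBY$ is diagonally dominant, which is Eq.~\eqref{eq:dom} for $p=1$.
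We take two masses $my_n^2$ in cell $n$, together with $K=m\cS(YBY)$ and $u=VY^{-1}\re\chi$.
Then $Ku=mVYB\re\chi=-M\ddot u$, as required.

We apply this criterion to a free particle with nearest-neighbour hopping $J=\hbar/2ma^2$, on a periodic cubic lattice with at least five sites per side.
Here $\Omega=D-JE$, where $D=\omega_0+2dJ$ and $E$ is the adjacency matrix.
The matrix $E^2$ has diagonal entries $2d$. Its off-diagonal row sum is $4d^2-2d$, and it vanishes between nearest neighbours.
The lowest eigenvalue of $B^\flat$ is its constant row sum,
\begin{equation}
 \begin{aligned}
 D^2+2dJ^2&-4dDJ-(4d^2-2d)J^2\\
 &=\omega_0^2-4d(2d-1)J^2 .
 \end{aligned}
\end{equation}
For $\omega_0=mc^2/\hbar$ we have $\omega_0/2J=(a/\lambda_c)^2$.
A network carrying this particle therefore exists if and only if
\begin{equation}
 a\ge[d(2d-1)]^{1/4}\,\lambda_c .
\end{equation}

\section{Conclusion}

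On a lattice, the Schr\"odinger equation is an exact equation of motion for the internal vibrations of a network of ordinary springs and dashpots.
This remains true with magnetic fields, spin, non-Hermitian terms and external driving.
The negative couplings of earlier exact mappings are removed by one additional mass per cell, and this mass is unavoidable in general.
Their antisymmetric couplings are removed by the choice of the damping matrix.
In continuous space, a second mass per cell replaces the order $c^{-2}$ of the Frenkel-Kontorova chain by any order in $1/c$.

Some restrictions remain.
General open or driven systems are reproduced up to the factor $e^{-\gamma_0t}$, and from initial velocities matched to the initial displacements.
The driven construction is exponentially local rather than of finite range.
The Compton threshold is proved for the on-site readout of Eq.~\eqref{eq:carry}.
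We do not know whether a readout spread over several cells can lower it, nor whether driven systems admit an exact model of finite range.

\appendix
\section{Standard results used in the text}\label{app}

\subsection{Non-negative matrices and analytic eigenvalues}

The spectral radius of an irreducible matrix with non-negative entries is a simple eigenvalue, with a positive eigenvector (Perron-Frobenius).
If $|Z_{ij}|\le Z'_{ij}$ for all $i,j$, the spectral radius of $Z$ is at most that of $Z'$~\cite{BP}.

If each entry of a matrix is a log-convex function of $\sigma$ or vanishes identically, its spectral radius is log-convex or identically zero, and hence convex (Kingman~\cite{Kingman}).
Finite sums of exponentials with positive coefficients are log-convex.

A simple eigenvalue of a holomorphic family of matrices is locally holomorphic.
The eigenvalues of a Hermitian matrix depending analytically on one real parameter can be labelled analytically~\cite{Kato}.

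\subsection{Finite differences and elliptic regularity}

The central weights for the second derivative are~\cite{Fornberg}
\begin{equation}\label{eq:fd}
 \eta_{\pm r}=\frac{2(-1)^{r+1}(R!)^2}{r^2(R-r)!\,(R+r)!},\qquad
 \eta_0=-2\sum_{r=1}^R\frac1{r^2},
\end{equation}
for $1\le r\le R$.
The formula $f''(0)=a^{-2}\sum_r\eta_rf(ra)$ is exact for polynomials of degree at most $2R+1$.
Since $|\eta_{\pm r}|\le2/r^2$, one has $\sum_r|\eta_r|\le\pi^2$.

For the elliptic operator of Eq.~\eqref{eq:H} on the torus and each integer $k\ge1$, there is a constant $\Lambda_k$ such that~\cite{Taylor}
\begin{equation}\label{eq:elliptic}
 \|\phi\|_{H^{2k}}\le\Lambda_k\big(\|\hat H^k\phi\|_{L^2}+\|\phi\|_{L^2}\big).
\end{equation}

\end{document}
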